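# Slavnov–Taylor Identities and Positivity of the Vacuum in Causal Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** – We study Yang–Mills theory with quarks in the causal perturbation theory of Epstein and Glaser, where gauge invariance is a commutator relation between the S-matrix and the free gauge charge. In this framework Dütsch derived the Slavnov–Taylor identities with up to four legs, for off-shell momenta and under an infrared assumption. We show that the commutator relation itself controls the infrared behaviour, also for massive quarks. It implies that the Green's and Wightman functions exist as tempered distributions and satisfy the Slavnov–Taylor identities for any number of legs. It also implies that the interacting BRS transformation is nilpotent. From these facts we prove that the Poincaré invariant vacuum is positive on the observables, in the sense of formal power series, and that its null elements are exactly the BRS-exact ones.

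## 1. Introduction

### *(a) The Model*

We consider the model of [1], with gauge group $SU(N_c)$, in Feynman gauge. The free fields $\phi^i$ are the massless gluons $A_{\mu a}$, the massless ghosts $u_a,\tilde u_a$, and quarks $\psi,\bar\psi$ of mass $m\ge0$. The dimension $d_i$ is $3/2$ for quarks and $1$ otherwise. The fields $u,\tilde u$ have ghost numbers $1,-1$.

The adjoint refers to the indefinite inner product of Fock space, so $u^*=u$ and $\tilde u^*=-\tilde u$. The free gauge charge satisfies $Q^*=Q$, $Q^2=0$ and $Q\Omega=0$. The graded commutator $s_0=-i[Q,\cdot\,\}$ acts by
$$s_0A_\mu=\partial_\mu u,\qquad s_0\tilde u=-\partial^\mu A_\mu,\qquad s_0u=s_0\psi=s_0\bar\psi=0. \tag{1.1}$$

For a real switching function $g\in C_c^\infty(\mathbb R^4)$, the S-matrix [2] and the S-matrix with one Q-vertex are formal series in the coupling $\lambda$:
$$S(g)=Te^{iV_g}=1+\sum_{n\ge1}\frac{\lambda^n}{n!}\,T_n(g^{\otimes n}),\tag{1.2}$$
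$$iT\big(K_g(h)\,e^{iV_g}\big)=\sum_{n\ge1}\frac{\lambda^n}{(n-1)!}\,T^\mu_{n/1}(h_\mu\otimes g^{\otimes(n-1)}).\tag{1.3}$$
Here $V_g=\sum_{n\ge1}\lambda^nV_n$ begins with
$$V_1=\int g\,\big(\tfrac12f_{abc}A_{\mu a}A_{\nu b}F_c^{\nu\mu}-f_{abc}A_{\mu a}u_b\partial^\mu\tilde u_c+j_{\mu a}A_a^\mu\big),$$
where $j$ is the quark colour current. The series $K_g(h)=\sum_{n\ge1}\lambda^nK_n$ begins with the Q-vertex of [1]. We keep the time-ordering $T$ fixed and put all normalization terms, including the four-gluon coupling, into the higher $V_n$ and $K_n$.

These terms obey the usual conditions:

- They are integrals of polynomials in the fields, the test functions and their derivatives, of dimension at most 4. $V_n$ has degree $n$ in $g$. $K_n$ is linear in $h$ and has degree $n-1$ in $g$.
- They are Hermitian and invariant under the Lorentz group, $SU(N_c)$ and quark number. $V_n$ has ghost number 0 and $K_n$ has ghost number 1.
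- They contain $\tilde u$ only through its derivatives.
- If $m=0$, they are invariant under $\psi\to e^{i\alpha\gamma_5}\psi$, so that the normalization introduces no quark mass.

*Gauge invariance* is the relation $[Q,T_n]=i\sum_l\partial^{x_l}_\mu T^\mu_{n/l}$ on Fock space, that is,
$$s_0S(g)=-i\,T\big(K_g(\partial g)\,e^{iV_g}\big).\tag{1.4}$$
As in [1], we take it as the starting point. It was obtained in [3], using a weaker infrared assumption than that of [1]. For pure Yang–Mills theory it follows, with no infrared assumption, from the Ward identities proven by Hollands [4]. Everything below holds in that case too.

### *(b) The Aim of the Paper*

In [1] the Slavnov–Taylor identities [5] with two, three and four legs are derived from C-number identities which imply (1.4); see also [6]. The limit of vanishing inner momenta is assumed to exist, and all partial sums of external momenta are kept off-shell. Later work has gone in three directions.

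1. Duch [7], extending Blanchard and Seneor [8], proved that Green's and Wightman functions exist under an infrared normalization condition, and compared the former with the Gell-Mann–Low formula. He showed that his condition is compatible with gauge invariance in QED and in Yang–Mills theory without matter. He proved positivity of the resulting vacuum for models with a positive definite Fock space, which excludes covariant gauge theories.
2. Local algebras of observables were constructed as BRS cohomologies in [9,10,4,11], from Ward identities that go beyond (1.4). The positive representations of [9,4] use a global interacting charge and are constructed for compact space. They do not give the Minkowski vacuum.
3. Slavnov–Taylor identities for the Green's functions of pure Yang–Mills theory are known in other schemes, namely in momentum space subtraction [12] and in the Euclidean flow equation method [13].

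We prove the following from (1.4).

- **The adiabatic limit exists**, also with massive quarks, without any further infrared normalization (Theorem 1).
- **The vacuum is BRS invariant.** The Slavnov–Taylor identities hold for Green's and Wightman functions with any number of legs, as identities of tempered distributions (Theorem 2).
- **The interacting BRS transformation is nilpotent** (Proposition 2).
- **The vacuum is a positive and faithful functional on the BRS cohomology of ghost number zero** (Theorem 3).

The last statement is the main result. To our knowledge it is new even for pure Yang–Mills theory. It does not follow from the known positive states by a limit, because positivity of formal series is not preserved in limits: consider $\epsilon^2-\lambda^2$ as $\epsilon\to0$. Our proof needs BRS invariance of the vacuum on an algebra much larger than the one generated by the elementary fields.

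### *(c) Notations*

A Wick polynomial is a finite sum
$$B=\sum_{I=(i_1,\dots,i_k)}\int b_I(z_1,\dots,z_k)\,{:}\phi^{i_1}(z_1)\cdots\phi^{i_k}(z_k){:}\,dz .\tag{1.5}$$
The kernels $b_I$ are graded symmetric distributions of compact support. Their Fourier transforms decrease rapidly in a conic neighbourhood of $\bar V_+^k\cup\bar V_-^k$. With Wick's theorem as product, these polynomials form a $*$-algebra [14].

An identity holds *off-shell* if it holds for the kernels. It holds *on-shell* if it holds on Fock space, or equivalently if the kernels agree on all smooth solutions of the free field equations. We denote the on-shell algebra by $\mathcal W$, and put $\mathcal A=\mathcal W[[\lambda]]$ and $\omega_0(B)=(\Omega,B\Omega)=b_\emptyset$.

We use off-shell time-ordered products of local functionals with the standard properties [2,15]:

- They have a Wick expansion with tempered, translation invariant coefficients obeying power counting.
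- They respect the symmetries listed in (a), and $Te^{iF}$ is pseudo-unitary for Hermitian $F$.
- A factor linear in the fields is contracted by Wick's theorem with Feynman propagators. This gives the interacting field equations.
- They are causal: if $\operatorname{supp}F_1$ does not meet the causal past of $\operatorname{supp}F_2$, then
$$Te^{i(F_1+F+F_2)}=Te^{i(F_1+F)}\,(Te^{iF})^{-1}\,Te^{i(F+F_2)}.\tag{1.6}$$

The time-ordered products of interacting fields are generated by
$$Z_g(F)=S(g)^{-1}\,Te^{i(V_g+F)}=1+iR_g(F)+\dots\tag{1.7}$$
By (1.6), $Z_g(F)$ depends on $g$ only near the causal past of $\operatorname{supp}F$ (*retardation*). If instead $g=g'$ near the causal future of $\operatorname{supp}F$, then
$$Z_{g'}(F)=U^{-1}Z_g(F)\,U,\qquad U=S(g)^{-1}S(g').\tag{1.8}$$

We write $f_r(x)=f(x/r)$ and $\ell(r)=1+\log r$ for $r\ge1$. Estimates and limits are meant order by order in $\lambda$. The sign $\lesssim$ hides a constant that is independent of $r$ but may depend on the order.

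### *(d) Infrared Regularity*

Call a list $I$ of fields *light* if it contains no massive field, and *heavy* otherwise. Let $d_I=\sum_jd_{i_j}$.

Off-shell, $T_n$ and $T^\mu_{n/1}$ have tempered, translation invariant kernels $b_I(y_1,\dots,y_n;z_1,\dots,z_k)$. These are supported where each leg $z_j$ coincides with one of the vertices $y$. We call such an operator-valued distribution *regular* if its light kernels satisfy
$$|\langle b_I,H_r\rangle|\lesssim r^{d_I}\,\ell(r)^N\,\|H\|_{C^N}\tag{1.9}$$
for some $N$, whenever $H$ is supported in a fixed compact set. This is a position space counterpart of the normalization condition of [7]. We shall derive it from (1.4).

A *smooth functional* (compare [16]) has the form $\sigma(B)=\sum_I\langle b_I,\sigma_I\rangle$, with smooth graded symmetric functions $\sigma_I$. It is defined on $\mathcal W$ if the $\sigma_I$ solve the free field equations. We measure it at scale $r$ by
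$$\|\sigma\|_{N,r}=\max_{k,|\alpha|\le N}\ \sup_{|x_j|\le Nr}\ r^{\,d_I+|\alpha|+N\varepsilon_I}\,|\partial^\alpha\sigma_I(x_1,\dots,x_k)|,\tag{1.10}$$
where $\varepsilon_I=0$ for light and $\varepsilon_I=1$ for heavy $I$. Since $d_I\ge1$ for $I\neq\emptyset$,
$$\|\sigma\|_{N,r'}\le\frac{r'}{r}\,\|\sigma\|_{N,r}\qquad\text{if }\sigma(1)=0\text{ and }1\le r'\le r.\tag{1.11}$$

## 2. Existence of the Adiabatic Limit

### *(a) Multiplication by Regular Distributions*

The first estimate exploits the positivity of the energy carried by contractions, as do the proofs in [2,8,7].

**Lemma 1.** *Let $B$ be regular. For every $N$ there is an $N'$ such that*
$$\|\sigma(B(G_r)\,\cdot\,)\|_{N,r}+\|\sigma(\,\cdot\,B(G_r))\|_{N,r}\lesssim\ell(r)^{N'}\|G\|_{C^{N'}}\|\sigma\|_{N',r}\tag{2.1}$$
*for all smooth functionals $\sigma$ and all $G$ supported in a fixed compact set.*

*Proof.* By Wick's theorem, a component of $\sigma(B(G_r)\,\cdot\,)$ is a finite sum of terms
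$$\int\prod_j\frac{d^3p_j}{2p_j^0}\,q_j(p_j)\,e^{ip_jx_j'}\ \Big\langle b(y;z',z''),\ G_r(y)\,e^{-i\sum p_jz_j'}\,\sigma(z'',x'')\Big\rangle .\tag{2.2}$$
The arguments $x'$ are contracted with the legs $z'$ of $B$, and the $p_j$ lie on forward mass shells. For a massless line, $q_j$ is a homogeneous polynomial of degree $2d_j-2$. For a massive line it is a polynomial.

Put $P=\sum p_j^0$, which bounds every component of every $p_j$. The kernel $b$ is invariant under simultaneous time translations. Therefore multiplying the bracket by $irP$ is the same as applying the total time derivative $r\partial_0$, in the variables $y,z''$, to $G_r\sigma$. Repeating this $L$ times gains a factor $(1+rP)^{-L}$, at the price of $L$ scaled derivatives of $G$ and $\sigma$.

Suppose first that all legs are light. By (1.9), with exponent $N_0$, the bracket is
$$\lesssim r^{d(x')-d(x'')}\,(1+rP)^{N_0-L}\,\ell(r)^{N_0}\,\|G\|_{C^{N'}}\|\sigma\|_{N',r},$$
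where $d(\cdot)$ is the total dimension of the indicated legs. For large $L$ the momentum integral converges and gives $r^{-2d(x')}$. The total power $r^{-d(x')-d(x'')}$ is the one required by (1.10). Each derivative in $x'$ or $x''$ gives another factor $r^{-1}$.

If some leg is massive, we use only that $b$ is tempered, which costs a fixed power of $r$. Either a contracted line is massive, and then $(1+rP)^{-L/2}\le(rm)^{-L/2}$. Or the component of $\sigma$ is heavy, and then it supplies $r^{-N'}$. Choosing first $L$ and then $N'$ large, we gain any prescribed power of $r$.

Right multiplication only reverses the signs of the $p_j$. $\square$

### *(b) Gauge Invariance Implies Regularity*

**Lemma 2.** *Let $b$ be translation invariant and satisfy (1.9), with an integer $d_I=d$, on every compact set disjoint from the total diagonal. Let $\xi$ denote the relative coordinates. Then there is a unique*
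$$b^{\rm rel}=\sum_{|a|<4-d}c_a\,\partial^a\delta(\xi)$$
*such that $b-b^{\rm rel}$ satisfies (1.9) on all compact sets.*

We call $b^{\rm rel}$ the *relevant part* of $b$.

*Proof.* Put $w=4-d$ and regard $b$ as a distribution in $\xi$. The remaining integration gives $r^4$, so (1.9) reads $|\langle b,f_r\rangle|\lesssim r^{-w}\ell(r)^N\|f\|_{C^N}$.

Take $\theta\in C_c^\infty$ equal to 1 near $\xi=0$, and decompose into the shells $\theta_{2^j}-\theta_{2^{j-1}}$, $j\ge1$. The $j$-th shell contributes $O(2^{j(|a|-w)}j^N)$ to the moment $\langle b,\xi^a\theta_r\rangle$. For $|a|<w$ the moments therefore converge as $r\to\infty$.

Choose the $c_a$ so that these moments tend to zero for $b'=b-b^{\rm rel}$. They are then $O(r^{|a|-w}\ell(r)^N)$. This is the asserted bound for $f=\xi^a\theta$.

After subtracting such functions, we may assume that all derivatives of $f$ of order less than $w$ vanish at 0. Then $\langle b',\theta f_r\rangle=O(r^{-w})$. Each of the $O(\ell(r))$ shells that meet $\operatorname{supp}f_r$ contributes $O(r^{-w}\ell(r)^N)$. All constants are controlled by a fixed $C^{N'}$ norm of $f$.

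Uniqueness holds because a non-zero $b^{\rm rel}$ violates (1.9). $\square$

Adding a field-independent term to $V_g$ multiplies (1.2) and (1.3) by a common numerical factor. It changes neither (1.4) nor $Z_g(F)$, so we may do this freely.

**Proposition 1.** *After such an addition, all $T_n$ and $T^\mu_{n/1}$ are regular.*

*Proof.* Assume the claim in orders below $n$. Near a configuration $y$ outside the total diagonal, causality writes $T_n$ and $T_{n/1}^\mu$ as products of two factors of lower order. Apply Lemma 1 twice, to a functional whose only component, up to symmetrization, is $r^{-d_I}F_r(z)$. This proves (1.9) there for test functions $G^{(1)}\otimes G^{(2)}\otimes F$. A partition of unity and a Fourier series expansion extend it to all test functions supported off the diagonal.

Lemma 2 now applies to each light kernel. By uniqueness, the relevant parts inherit the symmetries of Section 1(a). They are local terms of dimension less than 4, with all derivatives counted. We list them.

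- The field-independent term is removed by changing $V_n$.
- Terms with one leg are not colour singlets.
- Terms of dimension 3 built from $A,u,\tilde u$ and derivatives, with the correct ghost number, have an odd number of Lorentz indices, including that of $h_\mu$. They are not Lorentz invariant.
- For $m=0$, quark bilinears are excluded by the chiral symmetry, Lorentz invariance and quark number.
- The term $\tilde u_au_a$ is absent. Indeed, the full kernel vanishes on test functions that do not depend on the argument of $\tilde u$ near its support. On such functions the relevant part would grow like $r^4$, while the rest is $O(r^2\ell(r)^N)$.

There remain $a\int g^nA_{\mu b}A^\mu_b$ in $T_n$ and $c\int h_\mu g^{n-1}A^\mu_bu_b$ in $T^\mu_{n/1}$. In order $n$, (1.4) says that on-shell
$$s_0T_n(g_r^{\otimes n})+\frac nr\,T^\mu_{n/1}\big((\partial_\mu g)_r\otimes g_r^{\otimes(n-1)}\big)=0.$$
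Let $A,u$ be smooth solutions of the wave equation, and apply the functional $\sigma$ with the single component $r^{-2}A(x/r)\,u(x'/r)$. We have $\|\sigma\|_{N,r}\lesssim1$ and $\|\sigma s_0\|_{N,r}\lesssim r^{-1}$. Hence the regular parts contribute $O(r^{-1}\ell(r)^N)$. The relevant parts contribute
$$r\int g^n\,\big[(2a-c)\,A^\mu_b\,\partial_\mu u_b-c\,(\partial_\mu A_b^\mu)\,u_b\big].\tag{2.3}$$
So this integral vanishes for all $g,A,u$, which forces $a=c=0$. $\square$

### *(c) Change of the Switching Function*

Following [17], we describe the interacting fields by switching the interaction on during a finite time interval. A *profile* is a smooth real function $\chi(x^0)$ which is 0 at early times and 1 at late times. Let $\kappa\in C_c^\infty$ be real and equal to 1 on a large ball. For two profiles define
$$\beta_{\chi'\chi}(B)=U^{-1}BU,\qquad U=S(\chi\kappa)^{-1}S(\chi'\kappa),\qquad B\in\mathcal A.\tag{2.4}$$

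*Each coefficient of (2.4) is independent of $\kappa$ once the ball is large enough.* To see this, put $g^\tau=(\chi+\tau(\chi'-\chi))\kappa$ and let $B^\tau$ be the corresponding conjugate of $B$. Then
$$\partial_\tau B^\tau=-i\,[R_{g^\tau}(\partial_\tau V_{g^\tau}),B^\tau].$$
This determines $B^\tau$ recursively, since $V=O(\lambda)$ and every coefficient is a polynomial in $\tau$.

The first entry of the commutator is an integral over points $x$ in a time slab containing both switching intervals. By retardation, the integrand is localized within a fixed distance of $x$ and depends on $\kappa$ only there. So only a bounded set of $x$ contributes, and the claim follows by induction on the order. The required radius is multiplied by $r$ if the slab and the support of $B$ are dilated by $r$.

Thus the $\beta_{\chi'\chi}=1+O(\lambda)$ are $*$-automorphisms of $\mathcal A$, and $\beta_{\chi''\chi'}\beta_{\chi'\chi}=\beta_{\chi''\chi}$.

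From now on fix a profile $\chi$ with $\chi=1$ for $x^0\ge-1$. Given a local functional $F$, choose a profile $\chi'$ whose switching is completed before $\operatorname{supp}F$, and set, for large $\kappa$,
$$Z(F)=\beta_{\chi\chi'}\big(Z_{\chi'\kappa}(F)\big)\in\mathcal A.\tag{2.5}$$
By (1.8) this does not depend on $\chi'$. The derivatives of $Z$ are the interacting fields $P_{\rm int}$ and their time-ordered products.

Let $\beta_{n,l}$ be the automorphism (2.4) from the profile $\chi_{2^l}$ to the profile $\chi_{2^n}$.

**Lemma 3.** *For every $N$ there is an $N'$ such that, for $n\ge l\ge0$ and smooth functionals $\sigma$ on $\mathcal W$ with $\sigma(1)=0$,*
$$\|\sigma\beta_{n,l}\|_{N,2^l}\lesssim2^{\,l-n}(1+n)^{N'}\,\|\sigma\|_{N',2^n}.\tag{2.6}$$

*Proof.* Put $\eta_j=\beta_{j+1,j}-1$. On the region that enters $\|\cdot\|_{N,2^j}$, it is given by (2.4) with two fixed switching functions dilated by $2^j$. The coefficients of $U^{\pm1}$ are polynomials in the $T_k$. Proposition 1 and Lemma 1 therefore give, for any smooth $\sigma'$ on $\mathcal W$,
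$$\|\sigma'\eta_j\|_{N,2^j}\lesssim(1+j)^{N'}\|\sigma'\|_{N',2^j},\qquad(\sigma'\eta_j)(1)=0.\tag{2.7}$$
Now expand
$$\sigma\beta_{n,l}=\sum_{q\ge0}\ \sum_{n>j_1>\dots>j_q\ge l}\sigma\eta_{j_1}\cdots\eta_{j_q}.$$
In order $\lambda^\nu$ only $q\le\nu$ occurs, so there are at most $(1+n)^\nu$ terms. In each term use (1.11) and (2.7) alternately. The ratios of successive scales multiply to $2^{l-n}$. $\square$

### *(d) Green's and Wightman Functions*

**Theorem 1.** *The limit $\omega=\lim_{n\to\infty}\omega_0\beta_{n,0}$ exists on all of $\mathcal A$. It is a normalized Hermitian functional with $\omega=\omega_0+O(\lambda)$.*

*Let $B$ be a product of time-ordered products of interacting fields, elementary or composite, smeared with compactly supported functions. Let $B_g$ be the same product formed with $Z_g$. If $g=1$ near the origin, then*
$$\omega_0(B_{g_r})\qquad\text{and}\qquad\frac{\omega_0\big(S(g_r)B_{g_r}\big)}{\omega_0\big(S(g_r)\big)}\tag{2.8}$$
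*both equal $\omega(B)+O(r^{-1}\ell(r)^N)$. The limits are tempered and Poincaré covariant.*

For a single time-ordered product, (2.8) gives the Epstein–Glaser and the Gell-Mann–Low definitions of the Green's functions.

*Proof.* We have $\omega_0\beta_{n+1,l}-\omega_0\beta_{n,l}=(\omega_0\eta_n)\beta_{n,l}$. By (2.6) and (2.7), its seminorms at scale $2^l$ are $\lesssim2^{l-n}(1+n)^{N'}$. Hence $\omega^{(l)}=\lim_n\omega_0\beta_{n,l}$ exists and
$$\|\omega^{(l)}\|_{N,2^l}\lesssim(1+l)^{N'}.\tag{2.9}$$
The case $l=0$ is the first assertion.

Next choose a small closed double cone $O$ around 0, near which $g=\chi\kappa=1$. Choose $g'$ equal to $g$ near the past of $O$ and to $\chi\kappa$ near its future. For large $r=2^n$, retardation and (1.8) give
$$B_{g_r}=U_r^{-1}\beta_{n,0}(B)\,U_r,\qquad U_r=S((\chi\kappa)_r)^{-1}S(g'_r).$$
So both expressions (2.8) have the form $\sigma\beta_{n,0}(B)$ with $\sigma(1)=1$. By Lemma 1, $\|\sigma\|_{N,r}\lesssim\ell(r)^{N'}$. Lemma 3, applied to $\sigma-\omega_0$, gives the stated error.

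The estimate is uniform on bounded sets of functions $g\in C_c^\infty$ that equal 1 on a common neighbourhood of 0. Applied to $g_\rho$ with $1\le\rho\le2$, it covers all $r$. Applied to Lorentz transforms of $g$ and to $g(\cdot+a/r)$, it gives Poincaré covariance.

Finally, let the test functions in $B$ be supported in $|x|\le2^{l-1}$. Then $\omega(B)=\omega^{(l)}(B_{(\chi\kappa)_{2^l}})$ for a fixed $\kappa$. The kernels of this operator are fixed tempered distributions, smeared with the test functions and with $(\chi\kappa)_{2^l}$. By (2.9), $|\omega(B)|$ is bounded by a fixed power of $2^l$ times fixed $C^N$ norms of the test functions. This proves temperedness. $\square$

## 3. Derivation of the Slavnov–Taylor Identities from Gauge Invariance

### *(a) BRS Invariance of the Vacuum*

Equation (1.4) can be written as
$$S(g)^{-1}Q\,S(g)=Q+R_g\big(K_g(\partial g)\big).\tag{3.1}$$
We obtain the interacting BRS transformation by keeping only the contribution from the past; compare [9,11].

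Let $g=\chi\kappa$. Let $\vartheta(x^0)$ be smooth and real, equal to 1 until after the switching of $\chi$ is completed, and 0 at late times. Put
$$R_-=R_g(K_g(\vartheta\,\partial g)),\qquad R_+=R_g(K_g((1-\vartheta)\partial g)),$$
$$Q_g=Q+R_-,\qquad s_\chi B=-i[Q_g,B\}.\tag{3.2}$$
As in Section 2(c), $R_-$ is an integral over a time slab of operators localized near the integration point. Since $\vartheta\,\partial g=\kappa\,\partial\chi+\vartheta\chi\,\partial\kappa$, each coefficient of $s_\chi B$ is independent of $\kappa$ and $\vartheta$ when the ball is large.

Thus $s_\chi=s_0+O(\lambda)$ is an odd derivation of $\mathcal A$ which raises the ghost number by one. Because $Q_g^*=Q_g$, we have $(s_\chi B)^*=\pm s_\chi(B^*)$ for even and odd $B$ respectively. We write $s$ for $s_\chi$ with the fixed profile.

For two profiles use the same $\vartheta$. By (3.1), $Q_g=S(g)^{-1}QS(g)-R_+$. The functional $K_g((1-\vartheta)\partial g)$ is the same for $g=\chi\kappa$ and $g'=\chi'\kappa$, and $g=g'$ near its future. So (1.8) gives $U^{-1}Q_gU=Q_{g'}$, and hence
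$$\beta_{\chi'\chi}\,s_\chi=s_{\chi'}\,\beta_{\chi'\chi}.\tag{3.3}$$

**Lemma 4.** *$\omega(sB)=0$ for every $B\in\mathcal A$.*

*Proof.* Let $r=2^n$. By (3.3), $\omega_0\beta_{n,0}s=\sigma\beta_{n,0}$ with $\sigma=\omega_0s_{\chi_r}$. Since $Q\Omega=0$,
$$\sigma=-\frac ir\,\omega_0\Big(\big[R_{g_r}\big(K_{g_r}((\vartheta\,\partial g)_r)\big),\,\cdot\,\big\}\Big).$$
This functional vanishes on 1. By Proposition 1 and Lemma 1, $\|\sigma\|_{N,r}\lesssim r^{-1}\ell(r)^{N'}$. Lemma 3 now gives $\omega_0\beta_{n,0}(sB)=O(r^{-2}\ell(r)^{N''})$, which tends to zero. $\square$

### *(b) Identities with an Arbitrary Number of Legs*

To compute $s$ on the fields we need an off-shell form of (1.4). We use the locality argument behind the anomalous Master Ward Identity [18]. The idea of reading field transformations from the terms proportional to the field equations appears in [19].

Let $S_0$ be the free action and $E_i=\delta S_0/\delta\phi^i$ its left derivative. Off-shell we define $s_0$ by (1.1). It leaves the two-point functions and the Feynman propagators invariant.

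**Lemma 5.** *There are local polynomials $\Lambda^i_g=\sum_{n\ge1}\lambda^n\Lambda_n^i$, with $\Lambda_n^i$ of degree $n$ in $g$, such that off-shell*
$$s_0S(g)+iT\big(K_g(\partial g)e^{iV_g}\big)+i\int T\big(\Lambda^i_g(x)e^{iV_g}\big)E_i(x)\,d^4x=0.\tag{3.4}$$
*They are covariant, have dimension at most $d_i+1$, have ghost number one more than $\phi^i$, and contain $\tilde u$ only through its derivatives.*

*Proof.* Let $\Xi(g)$ be the left side of (3.4), formed with $\Lambda_1,\dots,\Lambda_{n-1}$, and assume $\Xi=\lambda^n\Xi_n+\dots$. The $E_i$ have no contractions in the operator product. So if $g^{(1)}$ is supported later than $g^{(2)}$, causality gives
$$\Xi(g^{(1)}+g^{(2)})=\Xi(g^{(1)})S(g^{(2)})+S(g^{(1)})\Xi(g^{(2)}).$$
The mixed terms of $\Xi_n$ therefore vanish. Its kernels are supported on the total diagonal, so $\Xi_n$ is a local functional. By power counting its dimension is at most 5.

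By (1.4), $\Xi_n$ vanishes on-shell for every $g$. Hence the polynomial $\delta\Xi_n/\delta g(x)$ vanishes on all free solutions. Eliminating higher time derivatives by the field equations writes it as a combination of the $E_i$ and their derivatives. This neither raises the dimension nor introduces an undifferentiated $\tilde u$.

Since $\Xi_n=\frac1n\int g\,\delta\Xi_n/\delta g$, integration by parts gives $\Xi_n=-i\int\Lambda_n^iE_i$. The map $\Lambda_n\mapsto\int\Lambda^i_nE_i$ is equivariant between finite-dimensional, completely reducible representations of the symmetry group. So $\Lambda_n$ can be chosen covariant. $\square$

Put $Y^i=s_0\phi^i+\Lambda^i_g|_{g=1}$. For sources $J_i$ with the same Grassmann parity as $\phi^i$, write $\phi(J)=\int\phi^iJ_i$ and $Y(J)=\int Y^iJ_i$. Let $\langle T\cdots\rangle$ denote the value of $\omega$ on a time-ordered product of interacting fields.

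**Theorem 2.** *For every $n$, as an identity of tempered distributions on $\mathbb R^{4n}$,*
$$\sum_{j=1}^n\epsilon_j\,\big\langle T\,\phi^{i_1}(x_1)\cdots Y^{i_j}(x_j)\cdots\phi^{i_n}(x_n)\big\rangle=0,\tag{3.5}$$
*where $\epsilon_j$ is $-1$ to the number of fermionic fields preceding the $j$-th. The same identity holds for the connected Green's functions and for the Wightman functions.*

*Proof.* Contract (3.4) with $e^{i\phi(J)}$, using Feynman propagators. This replaces $V_g$ by $V_g+\phi(J)$ and $E_i$ by $E_i-J_i$. It commutes with $s_0$, apart from the variation of $\phi(J)$ itself. Going on-shell, with $g=1$ near $\operatorname{supp}J$, we obtain
$$s_0\,Te^{iV_g+i\phi(J)}=i\,T\Big(\big(Y(J)-K_g(\partial g)\big)e^{iV_g+i\phi(J)}\Big).\tag{3.6}$$
By (3.3) we may use any profile. We choose it, and $\vartheta$, so that $\operatorname{supp}\vartheta$ is earlier than $\operatorname{supp}J$. For large $\kappa$, the support of $(1-\vartheta)\partial g$ does not meet the past of $\operatorname{supp}J$.

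Write $Z=Z_g(\phi(J))$ and $Z_Y=S(g)^{-1}T(Y(J)e^{iV_g+i\phi(J)})$. Multiply (3.6) by $S(g)^{-1}$, and use (1.4) on the left and (1.6) on the right:
$$s_0Z-i(R_++R_-)Z=iZ_Y-iR_+Z-iZR_- .$$
This says
$$sZ=iZ_Y,\qquad\text{in particular}\qquad s\phi^i_{\rm int}=Y^i_{\rm int}.\tag{3.7}$$
Lemma 4 gives $\omega(Z_Y)=0$, which generates (3.5). Division by $\omega(Z)$ gives the connected version. For the Wightman functions, apply Lemma 4 to a product of fields and use the Leibniz rule. $\square$

### *(c) Nilpotency and the Form of the Transformations*

By power counting, the part of $S_0+V_{g=1}$ that contains $\tilde u$ is $\int\partial^\mu\tilde u_a\,\mathcal D_{\mu a}$, where
$$\mathcal D_{\mu a}=\partial_\mu u_a+\lambda f_{abc}A_{\mu b}u_c+O(\lambda^2).$$
The higher terms are normalization terms of the types $\partial u$ and $Au$. The ghost field equation is $\partial^\mu(\mathcal D_{\mu a})_{\rm int}=0$.

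**Proposition 2.** *We have $s^2=0$ on $\mathcal A$. Moreover, there are numerical series $z,\zeta=1+O(\lambda)$ with*
$$Y^{A_{\mu a}}=\zeta\,\mathcal D_{\mu a},\qquad Y^{\tilde u_a}=-z\,\partial^\mu A_{\mu a}.\tag{3.8}$$

*Proof.* By Lemma 5,
$$Y^{A_{\mu a}}=\zeta\mathcal D_{\mu a}+v_{abc}A_{\mu b}u_c,\qquad Y^{\tilde u_a}=-z\,\partial^\mu A_{\mu a}+v'_{abc}A_{\mu b}A^\mu_c,$$
with $v,v'=O(\lambda)$ and $v'$ symmetric in $b,c$. Suppose that $s^2,v,v'$ do not all vanish, and let $k$ be the lowest order in which one of them is non-zero. Write $s^2=\lambda^k\Delta+\dots$. Then $\Delta$ is an even derivation of $\mathcal W$ of ghost number two. On each bounded region it is the commutator with a coefficient of $-Q_g^2\in\mathcal A$.

By (3.3), $\Delta$ is the same for all profiles. A translation turns $s_\chi$ into the derivation of the translated profile. Hence $\Delta$ commutes with translations.

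Evaluate the $l$-leg kernel of $\Delta\phi^i(x)$ on plane wave solutions with real momenta $p_1,\dots,p_l$, of either sign of the energy. By translation covariance the result is a multiple of $e^{ix\cdot\sum p_j}$. It also solves the Klein–Gordon equation of $\phi^i$ in $x$. So it vanishes unless $(\sum p_j)^2=m_i^2$.

For $l\ge2$ this condition fails on a dense set of momenta. By continuity the kernel then vanishes on all plane waves, and so on all solutions. Thus $\Delta\phi^i$ is at most linear in the fields. By ghost number it is zero, except possibly for $\phi^i=\tilde u$.

For $\tilde u$, apply $s$ to (3.7) and use the ghost field equation. In order $\lambda^k$,
$$\Delta\tilde u_a=-v^{(k)}_{abc}\,{:}\partial^\mu(A_{\mu b}u_c){:}+2v'^{(k)}_{abc}\,{:}A^\mu_b\,\partial_\mu u_c{:}\,.$$
The left side is at most linear and the right side is bilinear, so both vanish. The monomials $(\partial^\mu A_{\mu b})u_c$ and $A_b^\mu\partial_\mu u_c$ are independent on-shell. Hence $v^{(k)}=v'^{(k)}=0$, and $\Delta\phi^i=0$ for all $i$.

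Now suppose that $\Delta$ annihilates all Wick polynomials of degree less than $n$, and let $B$ have degree $n$. Then
$$[\Delta B,\phi^i(f)\}=\Delta[B,\phi^i(f)\}=0$$
for all $i$ and $f$. So $\Delta B$ is the constant $\omega_0(\Delta B)$. This constant is zero, being the lowest order of $\omega(s^2B)=0$ (Lemma 4). By induction $\Delta=0$, which contradicts the choice of $k$. $\square$

### *(d) Comparison with the Identities of [1]*

Apply the connected form of (3.5) to one antighost and $n-1$ gluons. With (3.8), and with colour indices suppressed,
$$\partial^{\mu_1}_{x_1}\langle TA_{\mu_1}(x_1)\cdots A_{\mu_n}(x_n)\rangle_c=-\frac\zeta z\sum_{j=2}^n\langle T\,\tilde u(x_1)A_{\mu_2}(x_2)\cdots\mathcal D_{\mu_j}(x_j)\cdots A_{\mu_n}(x_n)\rangle_c .\tag{3.9}$$

For $n=2$, covariance and the ghost field equation show that $\langle T\tilde u\,\mathcal D_\mu\rangle$ has its free value for $p^2\ne0$. So $\zeta/z$ is a finite renormalization of the gauge parameter. It equals 1 in the normalization of [1], where the gluon self-energy is transversal.

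For $n\ge3$, the ghost field equation makes the $j$-th term of (3.9) divergence-free in $x_j$. Write $\mathcal D_\mu=\partial_\mu u+\mathcal N_\mu$. For $p_j^2\neq0$ we may then replace $\mathcal D_\mu$ by
$$\Big(\delta_\mu^\nu-\frac{p_{j\mu}p_j^\nu}{p_j^2}\Big)\mathcal N_\nu .$$
For $n=3,4$ this is the form of the identities (3.23) and (3.39) of [1]. With external quarks, $Y^\psi$ is of the type $u\psi$ by Lemma 5. It plays the role of the Q-vertex in (3.30) and (3.40) of [1].

In contrast to those identities, (3.5) and (3.9) hold for all $n$, and also on the mass shell and at exceptional momenta in the sense of distributions.

## 4. Positivity of the Vacuum

### *(a) The State on the Observables*

Call $B\in\mathcal A$ *closed* if $sB=0$, and *exact* if $B=sC$ with $C\in\mathcal A$. By Proposition 2, the exact elements form a two-sided $*$-ideal in the algebra of closed elements. The quotient in ghost number zero is the algebra of observables [20,9].

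We need the following property of the free theory, which is proven in the appendix. Its first part is due to Kugo and Ojima [20]. The point of the second part is that $C$ again has compact support and admissible singularities, so that $s$ and $\omega$ can be applied to it.

**Proposition 3.** *Let $B\in\mathcal W$ have ghost number zero and $s_0B=0$. Then $\omega_0(B^*B)\ge0$. If $\omega_0(B^*B)=0$, then $B=s_0C$ for some $C\in\mathcal W$ of ghost number $-1$.*

**Theorem 3.** *Let $B\in\mathcal A$ be closed and of ghost number zero. If $B$ is exact, then $\omega(B^*B)=0$. Otherwise there are an integer $k\ge0$ and a number $c>0$ such that*
$$\omega(B^*B)=c\,\lambda^{2k}+O(\lambda^{2k+1}).\tag{4.1}$$

*Proof.* By Lemma 4, $\omega$ vanishes on the ideal of exact elements. This gives the first statement. It also shows that $\omega(B^*B)$ does not change when an exact element is added to $B$.

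Let $B=\lambda^kB_k+O(\lambda^{k+1})$. The lowest order of $sB=0$ is $s_0B_k=0$. If $\omega_0(B_k^*B_k)>0$, then (4.1) holds, because $\omega=\omega_0+O(\lambda)$.

If not, Proposition 3 gives $B_k=s_0C_k$. Replace $B$ by $B-\lambda^ksC_k$. This element is closed by Proposition 2, has the same value of $\omega(B^*B)$, and is $O(\lambda^{k+1})$.

Repeat this step. If the procedure stops, we obtain (4.1). If it never stops, then $B=s\big(\sum_k\lambda^kC_k\big)$ is exact. $\square$

The series (4.1) is real, so it is the square of a real formal series. This is positivity in the sense of [9]. Hence $(B,B')\mapsto\omega(B^*B')$ is a positive definite $\mathbb C[[\lambda]]$-valued inner product on the observables. They act on this space by left multiplication, and the vacuum is cyclic and separating.

### *(b) Gauge Invariant Local Fields*

Let $P$ be a local polynomial of ghost number zero whose time-ordered products obey the analogue of (1.4):
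$$s_0\,T\big(P(f)\,e^{iV_g}\big)=-i\,T\big(K_g(\partial g)\,P(f)\,e^{iV_g}\big)\qquad\text{if }g=1\text{ near }\operatorname{supp}f.\tag{4.2}$$
The computation leading from (3.6) to (3.7) gives $sP_{\rm int}(f)=0$. Theorems 1 and 3 therefore yield:

**Corollary.** *The Wightman functions of fields satisfying (4.2) are tempered, Poincaré covariant and positive. That is, for every polynomial $B$ in these smeared fields, $\omega(B^*B)$ is zero or has the form (4.1).*

In pure Yang–Mills theory, the Ward identities of [4] give both (1.4) and (4.2) for the gauge invariant polynomials in the field strength and its covariant derivatives. With that normalization the corollary needs no further hypothesis.

### *(c) Concluding Remarks*

(1) With quarks, (1.4) is an input, as it is in [1]. The same is true of (4.2) for a given composite field. Theorems 1–3 do not use (4.2).

(2) We have not proven the assumption (1.24–25) of [1] on the individual numerical distributions. The argument does not need it, since the averaged bound (1.9) suffices.

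(3) All results concern formal power series and vacuum expectation values. We make no claim about the adiabatic limit of the S-matrix, or about independence of the gauge fixing.

## Appendix: Null Elements of the Free Theory

We prove Proposition 3. Call a solution of $\Box A_\mu=0$ a *Lorenz solution* if $\partial^\mu A_\mu=0$.

*Step 1: Positivity.* The vector $B\Omega$ is annihilated by $Q$, which acts on wave functions pointwise in the momenta. At a fixed non-zero momentum, the one-particle space is the orthogonal sum of two $Q$-invariant parts. The first consists of transversal gluons and quarks; it is positive definite and $Q$ vanishes on it. On the second, $\ker Q=\operatorname{ran}Q$.

By the Künneth formula, a $Q$-closed vector in a tensor product of such spaces is its purely physical component plus a $Q$-exact vector. Exact vectors are orthogonal to closed ones. Hence $\omega_0(B^*B)$ is the squared norm of the physical component of $B\Omega$, and is non-negative.

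Assume from now on that it is zero. Then the kernels $b_I$ without ghost legs vanish on all products of transversal gluon waves and quark waves $e^{ipx}$ with momenta on the forward shells.

*Step 2: These kernels vanish on all Lorenz solutions and all Dirac solutions.* Evaluate $s_0B=0$ on one ghost solution $u$, together with Lorenz solutions and Dirac solutions. The terms coming from $s_0\tilde u=-\partial^\mu A_\mu$ drop out. So $b_I$ vanishes when one gluon argument is $\partial u$ and the others are Lorenz solutions. Combined with Step 1, $b_I$ vanishes on all forward plane waves whose gluon polarizations are orthogonal to their momenta.

These waves are spanned by $M_{\mu\nu}p^\nu e^{ipx}$ with constant antisymmetric $M$, and by $(\gamma p-m)w\,e^{ipx}$ with a constant spinor $w$, and similarly for $\bar\psi$. Since $b_I$ has compact support, its values on them are entire functions of the momenta. The forward shell is a maximal totally real submanifold of the connected complex manifold $\{p\in\mathbb C^4\setminus0:\ p^2=m_i^2\}$. The values therefore vanish on the backward shells too. We apply this to one argument at a time.

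By superposition, $b_I$ vanishes on Lorenz and Dirac solutions with smooth, compactly supported Cauchy data. On a given compact set, every smooth solution agrees with one of these. For Dirac solutions, cut off the data. The data of a Lorenz solution are $A_0$, $\mathbf A$ and an electric field with $\operatorname{div}\mathbf E=0$. Write $\mathbf E=\operatorname{curl}\mathbf C$, and cut off $A_0$, $\mathbf A$ and $\mathbf C$.

*Step 3: A right inverse of the divergence.* We construct a linear map $\rho$ from scalar to vector solutions of the wave equation with $\partial^\mu\rho_\mu(f)=f$.

Cutting off the Coulomb potential gives $e\in\mathcal E'(\mathbb R^3)$ with $\nabla^2e=\delta-\varphi$ and $\varphi\in C_c^\infty(\mathbb R^3)$. With spatial convolution, put
$$\rho'(f)=(e*\partial_0f,\,0,\,0,\,0).$$
Its divergence is $e*\nabla^2f=f-\varphi*f$.

Let $\rho''(f)$ be the solution whose Cauchy data at $x^0=0$ vanish, except for
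$$\partial_0\rho''_0=f,\qquad\partial_0\rho_1''=-\int_0^{x^1}\partial_0f\;dx^1 .$$
Its divergence has the same Cauchy data as $f$, and so equals $f$. Thus
$$\rho(f)=\rho'(f)+\rho''(\varphi*f)\tag{A.1}$$
is a right inverse.

Composing one leg of a kernel (1.5) with $\rho$ gives, on solutions, a kernel of the same class. For $\rho'$, the support stays compact and the Fourier transform is multiplied by a polynomially bounded function.

For the second term, write a solution as $f=\pm D*[\Box,\chi]f$, where $D$ is the Pauli–Jordan function. Since $\varphi*D$ is smooth,
$$\rho''(\varphi*f)(x)=\int k(x,y)f(y)\,d^4y$$
with a smooth $k$ whose support in $y$ is compact, locally uniformly in $x$. Composition with $k$ leaves only those covectors of the wave front set whose component in this leg is zero, and does not change their other components ([21], Theorem 8.2.12). So $\bar V_+^k\cup\bar V_-^k$ is still avoided. For compactly supported kernels this is equivalent to the decay required in (1.5).

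*Step 4: The homotopy.* Define an odd derivation $\mathsf h$ of the normally ordered product by $\mathsf hA_\mu=-\rho_\mu(\tilde u)$, with $\mathsf h=0$ on the other fields. By Step 3 it maps $\mathcal W$ into itself. The even derivation $\mathsf N=s_0\mathsf h+\mathsf hs_0$ commutes with $s_0$ and satisfies
$$\mathsf NA=\rho(\partial^\mu A_\mu),\qquad\mathsf N\tilde u=\tilde u,\qquad\mathsf Nu=\mathsf N\psi=\mathsf N\bar\psi=0 .$$
Split $A=A^L+\rho(\partial^\mu A_\mu)$, where $A^L$ is a Lorenz solution. Then $\mathsf N$ counts the factors $\tilde u$ and $\rho(\partial^\mu A_\mu)$. Accordingly, $B$ is a finite sum of components $B^{(\nu)}$ with $\mathsf NB^{(\nu)}=\nu B^{(\nu)}$. Each is a polynomial in $\mathsf N$ applied to $B$, so it lies in $\mathcal W$ and is annihilated by $s_0$.

The component $B^{(0)}$ contains no $\tilde u$. Having ghost number zero, it contains no $u$ either. It therefore consists of the ghost-free kernels evaluated on $A^L$ and the quark fields, and it vanishes by Step 2. Hence
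$$B=s_0\sum_{\nu\ge1}\frac1\nu\,\mathsf hB^{(\nu)} .\qquad\square$$
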